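\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\Cu}{\boldsymbol{C}^{\mathrm{u}}}
\newcommand{\Cs}{\boldsymbol{C}^{\mathrm{s}}}
\newcommand{\Cp}{\boldsymbol{C}^{+}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
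\DeclareMathOperator{\diam}{diam}

\title[A short proof of robust strong pluripotency]
{A short proof of robust strong pluripotency for wild blender-horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiriki, Nakano and Soma proved that, in dimension at least three and for
$2\le r<\infty$, there is a $C^r$-open set of diffeomorphisms with wild
blender-horseshoes which are strongly pluripotent for the points satisfying the
majority condition. This paper gives a short proof of their theorem, without
auxiliary foliations or curvature estimates. We find homoclinic tangencies by
bisection in the space of codes. One smooth perturbation then joins infinitely
many of them into a single orbit along which the derivative contracts, and a
small ball around a point of this orbit gives the required set of positive
measure. The argument yields one $C^1$-open set that works for every
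$1\le r\le\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S_intro}

\subsection{Motivations}
A horseshoe contains an orbit for every binary code, but these orbits are usually
invisible to Lebesgue measure. Colli and Vargas \cite{CV01} discovered that
homoclinic tangencies can make them visible. By perturbing an affine horseshoe
with tangencies, they obtained an open set whose iterates follow freely chosen
words for most of the time. Kiriki and Soma \cite{KS17} developed this idea to
answer Takens' last problem \cite{T08}, on the persistence of positive measure
sets with divergent time averages, in the Newhouse domains of surfaces. Berger
and Biebler \cite{BB23} treated the $C^\infty$ and analytic cases.

Kiriki, Nakano and Soma \cite{KNS} named the underlying property
\emph{pluripotency}. Starting from the model of \cite{KNS23}, they showed that a
strong form of it is $C^r$-robust for $2\le r<\infty$ in dimension at least three.
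A two-dimensional counterpart was obtained in \cite{KLNSV25}. The proof in
\cite{KNS} constructs stable and unstable foliations, controls the curvature of
their leaves, and follows a sequence of curved blocks and thin cylinders. Soma and
Tomizawa \cite{ST} reached the case $r=1$ along the same lines, with an additional
perturbation in place of the curvature estimates.

Our aim is to show that this geometry can be dispensed with. It is enough to
control one orbit and the first derivative along it.

\subsection{Pluripotency}
We first recall the property to be proved, following \cite{KNS}. Throughout, $M$
is a compact smooth Riemannian manifold of dimension $d\ge3$.

\begin{dfn}[strong pluripotency]\label{d_pluri}
Let $\Lambda'$ be a subset of a horseshoe of $f\in\Diff^r(M)$. We call $f$
\emph{strongly pluripotent} for $\Lambda'$ if, given $\bx\in\Lambda'$, every
$C^r$-neighborhood of $f$ contains a diffeomorphism $g$ admitting a set $D$ of
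positive Lebesgue measure with
\begin{equation}\label{e_pluri}
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}\,
\sup_{\by\in D}\dist\bigl(g^i(\by),g^i(\bx_g)\bigr)=0 .
\end{equation}
Here $\bx_g$ denotes the continuation of $\bx$.
\end{dfn}

A non-empty connected open set $D$ is a \emph{wandering domain} of $g$ if the sets
$g^n(D)$, $n\ge0$, are pairwise disjoint. It is \emph{contracting} if
$\diam g^n(D)\to0$, and \emph{non-trivial} if the union of the $\omega$-limit sets
of its points is not a single periodic orbit.

\subsection{Robustness of strong pluripotency}
The main theorem involves two further notions, which we also take in the form used
in \cite{KNS}.

A horseshoe $\Lambda$ of $f$ with stable dimension $s\ge2$ is a
\emph{blender-horseshoe} if there is a non-empty $C^1$-open set $\mathcal D$ of
embedded $(s-1)$-disks, each of which meets $\Wu_{\mathrm{loc}}(\Lambda_g)$ for
all $g$ in a fixed $C^1$-neighborhood of $f$; see \cite{BD96,BD12}. The set
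$\mathcal D$ is the \emph{superposition region}. The blender-horseshoe is
\emph{wild} if $\Wu(\Lambda)$ and $\Ws(\Lambda)$ are tangent at a point of the
closure of the region covered by these disks.

\begin{dfn}[majority condition]\label{d_major}
A code $\underline v=(v_j)\in\{0,1\}^{\mathbb Z}$ satisfies the \emph{majority
condition} if
\[
\liminf_{n\to\infty}
\frac{\#\{j\in\mathbb N\,;\ n-(3n)^{2/3}<j\le n,\ v_j=0\}}{(3n)^{2/3}}\ge\frac12 .
\]
For a horseshoe $\Lambda_f$ coded by two symbols, $\Lambda_f^{(\mathrm{mj})}$ is
the set of points whose codes satisfy this condition.
\end{dfn}

\begin{mainresult}[robustness of strong pluripotency]\label{mainthm}
Let $\dim M\ge3$. There are $f_0\in\Diff^\infty(M)$ with a wild blender-horseshoe
$\Lambda$ and an open neighborhood $\mathcal O$ of $f_0$ in $\Diff^1(M)$ with the
following property. For each $1\le r\le\infty$, every
$f\in\mathcal O\cap\Diff^r(M)$ is strongly pluripotent, in the $C^r$-topology, for
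$\Lambda_f^{(\mathrm{mj})}$. Moreover, the set $D$ in \eqref{e_pluri} can be taken
to be a non-trivial contracting wandering domain of $g$.
\end{mainresult}

\begin{rmk}
For $2\le r<\infty$ this gives \cite[Theorem B]{KNS}, and for $r=1$ it gives the
main theorem of \cite{ST}. To our knowledge the case $r=\infty$ is new. Our $f_0$
is a variant of the model of \cite{KNS23,KNS}, with explicit constants and with a
fold that takes one iterate instead of two. For a model of that family, strong
pluripotency for the whole horseshoe is known to fail \cite{KLNS}.
\end{rmk}

\subsection{Further discussions and outline of this paper}
The overall scheme is that of \cite{CV01,KS17,KNS}: one alternates long free words
with short connecting words, and closes the resulting pseudo-orbit by disjointly
supported perturbations. Chains of tangencies are also the basis of \cite{BB23}.
The simplification comes from three changes.

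First, tangencies are found by an intermediate value lemma on the space of codes
(Section~\ref{S_WBH}). That a blender-horseshoe produces robust tangencies is due
to Bonatti and D\'iaz \cite{BD12}, who iterate folding manifolds. The lemma gives
these tangencies and the blender property at once, using only first derivatives.

Second, all tangencies are chosen in advance, independently of the code to be
followed, and the return times are fixed to be $k^5$ (Section~\ref{S_perturb}).
At the $k$-th return, the support of the perturbation has radius $5^{-k}$, the
error to be corrected is $O(\theta^{k^2})$ with $\theta<1$, the connecting words
have length $k^3$, and the free word has length about $5k^4$. The wide gaps between
these scales make rough estimates sufficient.

Third, we do not follow the shape of any domain (Section~\ref{S_CWD}). Each
tangency sends the expanded direction into the contracted hyperplane, so the
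derivative over two consecutive returns is small. A round ball is then attracted to
the orbit, by the classical argument for orbits with negative Lyapunov exponents;
compare \cite{Pe76}. In particular, it does not matter whether the tangencies are
quadratic.

Theorem~\ref{mainthm} is deduced in Section~\ref{S_proof}. The only results we
quote are the disk theorem, the density of smooth diffeomorphisms, and the
textbook description of a horseshoe in Subsection~\ref{ss_model}.

\section{Wild blender-horseshoes}\label{S_WBH}

\subsection{An affine model with a fold}\label{ss_model}
This subsection defines $f_0$ and $\mathcal O$. Identify an open subset of $M$ with
$\R^d=\R\times\R^{d-2}\times\R$. For a point or vector $p$ we write
$p=(p^x,p^y,p^z)$ and $p^{\rs}=(p^y,p^z)$. We use the maximum norm $|\cdot|$ and
its operator norm $\|\cdot\|$. Put $Q=[-1,1]^{d-2}\times[-1,101]$ and
\[
\BB=[-3,3]\times Q,\quad \VV_0=[-3,-1]\times Q,\quad \VV_1=[1,3]\times Q,\quad
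\HH=[-\tfrac12,\tfrac12]\times Q .
\]
With $\lambda_0=0.03$, $\lambda_1=0.99$ and
$\boldsymbol 1=(1,\dots,1)\in\R^{d-2}$, let
\begin{equation}\label{e_model}
f_0(x,y,z)=
\begin{cases}
(4x+8,\ y/100-\boldsymbol 1/2,\ \lambda_0z)&\text{on }\VV_0,\\
(4x-8,\ y/100+\boldsymbol 1/2,\ \lambda_1z+1)&\text{on }\VV_1,\\
(z-50-400x^2,\ y/100,\ 50-x)&\text{on }\HH .
\end{cases}
\end{equation}
Each formula defines an orientation preserving diffeomorphism of $\R^d$, and the
images of the three boxes have disjoint $y$-ranges. By the disk theorem
(\cite{Pa60}, \cite[Chapter 8]{H76}), an orientation preserving embedding into
$\R^d$ of finitely many disjoint smooth closed $d$-balls in $\R^d$ extends to a
compactly supported diffeomorphism of $\R^d$. Applying it to balls slightly larger
than the boxes, we extend \eqref{e_model} to an element $f_0$ of $\Diff^\infty(M)$.

Set $\ve=10^{-3}$ and $\theta=\lambda_1+\ve<1$. We take an open neighborhood
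$\mathcal O$ of $f_0$ in $\Diff^1(M)$ such that every $f\in\mathcal O$ satisfies
\begin{equation}\label{e_close}
|f-f_0|<\ve\quad\text{and}\quad\|Df-Df_0\|<\ve
\quad\text{on }\VV_0\cup\VV_1\cup\HH .
\end{equation}
Then $f$ maps the three boxes into $\R\times\operatorname{Int}Q$, and
\begin{equation}\label{e_y}
|p^y|<0.02\ \text{ on }f(\HH),\qquad
0.48<|p^y|<0.52\ \text{ on }f(\VV_0\cup\VV_1).
\end{equation}
On $\VV_0\cup\VV_1$ the map $f_0$ is an affine horseshoe. If $\mathcal O$ is small
enough, the stable manifold theorem and the stability of hyperbolic sets
\cite[Sections 6.2, 6.5 and 18.2]{KH95} give the following for all
$f\in\mathcal O$.
\begin{enumerate}[(H1)]
\item The set $\Lambda_f=\bigcap_{n\in\mathbb Z}f^n(\VV_0\cup\VV_1)$ is a
horseshoe with stable dimension $d-1$. It is coded by the itineraries with respect
to $\VV_0,\VV_1$, and continuation preserves codes.
\item For each binary code $a=(a_j)_{j\ge1}$, the local unstable manifold
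\[
\Wu(a)=\{p\in\BB\,;\ f^{-j}(p)\in\VV_{a_j}\text{ for all }j\ge1\}
\]
is the graph of a $1$-Lipschitz $C^1$-map $[-3,3]\to Q$. This map depends
continuously on $a$ in the uniform topology.
\item For each binary code $b=(b_j)_{j\ge0}$, the local stable manifold
\[
\Ws(b)=\{p\in\BB\,;\ f^{j}(p)\in\VV_{b_j}\text{ for all }j\ge0\}
\]
is the graph of a $1$-Lipschitz $C^1$-function $s_b:Q\to[-3,3]$.
\end{enumerate}
For $f_0$, the $z$-coordinate is constant on each $\Wu(a)$. For $f\in\mathcal O$ it
differs from this constant by at most $\ve\sum_{j\ge0}\lambda_1^j=0.1$. Thus, up to
an error of $0.1$,
\begin{equation}\label{e_z}
z=0,\ 1,\ 3,\ 100\quad\text{on}\quad
\Wu(0^\infty),\ \Wu(10^\infty),\ \Wu(01^\infty),\ \Wu(1^\infty)
\end{equation}
respectively. Observe that the two middle codes appear in the reverse of their
lexicographic order. This is the overlap that makes $\Lambda_f$ a blender.

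\subsection{Invariant cones}
Here we collect the hyperbolic estimates in one lemma. Fix $f\in\mathcal O$ and
consider the cones
\[
\Cu=\{h\,;\,|h^x|=|h|\},\qquad \Cs=\{h\,;\,|h^{\rs}|=|h|\},\qquad
\Cp=\{h\,;\,h^z=|h|\}.
\]
Note that $\Cu\cup\Cs=\R^d$. Let
$\Delta_i=\operatorname{diag}(4,\frac1{100},\dots,\frac1{100},\lambda_i)$. We call
vectors $h_0,\dots,h_n$ a \emph{chain} along the word $w_0\dots w_{n-1}$ if
\[
|h_{j+1}-\Delta_{w_j}h_j|\le\ve|h_j|\qquad(0\le j<n).
\]
Suppose that $f^j(p),f^j(p')\in\VV_{w_j}$ for $0\le j<n$. By \eqref{e_close} and
the convexity of the boxes, both the tangent vectors $Df^j(p)h$ and the differences
$f^j(p')-f^j(p)$ form chains.

\begin{lem}\label{l_chain}
Every chain satisfies $|h_{j+1}|\le(4+\ve)|h_j|$, as well as the following.
\begin{enumerate}[\rm(1)]
\item If $h_0\in\Cu$, then all $h_j$ lie in $\Cu$ and $|h_{j+1}|\ge3|h_j|$.
\item If $h_n\in\Cs$, then all $h_j$ lie in $\Cs$ and
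$|h_{j+1}|\le(\lambda_{w_j}+\ve)|h_j|$.
\item If $h_n\in\Cs$ and $h_0\in\Cp$, then $h_n\in\Cp$.
\end{enumerate}
\end{lem}
\begin{proof}
The first bound is clear. We always have
$|h_{j+1}^{\rs}|\le(\lambda_{w_j}+\ve)|h_j|$, while
$|h_{j+1}^x|\ge(4-\ve)|h_j|$ if $h_j\in\Cu$. This gives (1). It also shows that
$h_j\notin\Cs$ implies $h_{j+1}\notin\Cs$, which gives (2). For (3), suppose that
$h_j\in\Cp$. Then
\[
h_{j+1}^z\ge(0.03-\ve)|h_j|\ge(0.01+\ve)|h_j|\ge|h_{j+1}^y|.
\]
Since $h_{j+1}\in\Cs$ by (2), it follows that $h_{j+1}\in\Cp$.
\end{proof}

As $\diam\BB=102$ and $1/3<\theta$, a chain of differences of points of $\BB$
satisfies
\begin{equation}\label{e_shadow}
|h_j|\le102\,\theta^{n-j}\ \text{ if }h_j\in\Cu,\qquad
|h_j|\le102\,\theta^{j}\ \text{ if }h_j\in\Cs .
\end{equation}

\subsection{Tangencies by bisection}
We now turn the overlap \eqref{e_z} into tangencies. The first step is to see that
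the overlap persists at every scale. Below, finite words may be empty.

\begin{lem}\label{l_overlap}
Let $w$ be a finite word, $p\in\Wu(w10^\infty)$ and $p'\in\Wu(w01^\infty)$. If
$p'-p\in\Cs$, then $p'-p\in\Cp$.
\end{lem}
\begin{proof}
Let $n$ be the length of $w$. The vectors $h_j=f^{j-n}(p')-f^{j-n}(p)$,
$0\le j\le n$, form a chain with $h_n\in\Cs$, so $h_0\in\Cs$. The vector $h_0$ goes
from $\Wu(10^\infty)$ to $\Wu(01^\infty)$. Hence $h_0^z\ge1.8>|h_0^y|$ by
\eqref{e_z} and \eqref{e_y}. Thus $h_0\in\Cp$, and Lemma~\ref{l_chain}\,(3)
applies.
\end{proof}

\begin{lem}[intermediate values]\label{l_IVT}
Let $\varphi:\{0,1\}^{\mathbb N}\to\R$ be continuous. Suppose that
$\varphi(0^\infty)\le0\le\varphi(1^\infty)$ and that
$\varphi(w10^\infty)\le\varphi(w01^\infty)$ for every finite word $w$. Then
$\varphi$ has a zero.
\end{lem}
\begin{proof}
Call $w$ good if $\varphi(w0^\infty)\le0\le\varphi(w1^\infty)$. The empty word is
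good. Let $w$ be good. If $\varphi(w01^\infty)\ge0$, then $w0$ is good. Otherwise
$\varphi(w10^\infty)<0$, and $w1$ is good. So some code has only good initial
words, and $\varphi$ vanishes there by continuity.
\end{proof}

\begin{prop}\label{p_tangency}
For every $f\in\mathcal O$ and every code $b$, there are a code $a$ and a point
$q\in\Wu(a)\cap\HH$ such that the curve $f(\Wu(a))$ is tangent to $\Ws(b)$ at
$f(q)$.
\end{prop}
\begin{proof}
Define a $C^1$-function $G$ on $\HH$ and a continuous function $\varphi$ of codes by
\[
G(p)=f(p)^x-s_b\bigl(f(p)^{\rs}\bigr),\qquad
\varphi(a)=\max_{\Wu(a)\cap\HH}G .
\]
By \eqref{e_model} and \eqref{e_close}, $G$ differs from $z-50-400x^2$ by less
than $4$. Therefore $\varphi(0^\infty)<0<\varphi(1^\infty)$ by \eqref{e_z}, and
$G<0$ on the faces $x=\pm\frac12$ of $\HH$.

Let $p\in\Wu(w10^\infty)\cap\HH$, and let $p'$ be the point of $\Wu(w01^\infty)$
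with the same $x$-coordinate. By Lemma~\ref{l_overlap}, $h=p'-p$ satisfies
$h^z=|h|$. The vector $f(p')-f(p)$ is within $\ve|h|$ of
$f_0(p')-f_0(p)=(h^z,h^y/100,0)$. Since $s_b$ is $1$-Lipschitz,
\[
G(p')-G(p)\ge(1-\ve)|h|-(0.01+\ve)|h|\ge0 .
\]
Thus $\varphi(w10^\infty)\le\varphi(w01^\infty)$, and Lemma~\ref{l_IVT} gives a
code $a$ with $\varphi(a)=0$. The maximum is attained at an interior point $q$ of
the arc $\Wu(a)\cap\HH$. Both $G$ and its derivative along this arc vanish at $q$,
which is the required tangency.
\end{proof}

\begin{prop}\label{p_blender}
The set $\Lambda=\Lambda_{f_0}$ is a wild blender-horseshoe.
\end{prop}
\begin{proof}
Consider the graphs
$\Gamma=\{(\gamma_1(y),y,\gamma_2(y))\,;\,|y|\le\frac34\}$, where $\gamma_1$ and
$\gamma_2$ have Lipschitz constants less than $1$, $|\gamma_1|<3$ and
$1<\gamma_2<99$. Let $\mathcal D$ be the $C^1$-interior of the set of embedded
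$(d-2)$-disks containing such a graph. It contains the flat disks
$\{x_0\}\times Y\times\{z_0\}$, where $|x_0|<3$, $1<z_0<99$ and $Y$ is a round disk
containing $[-1,1]^{d-2}$.

Fix $f\in\mathcal O$ and $\Gamma$ as above. By (H2), \eqref{e_y} and the
contraction principle, $\Wu(a)$ has exactly one point $p_a$ with
$p_a^x=\gamma_1(p_a^y)$, and $p_a$ depends continuously on $a$. Put
$\varphi(a)=p_a^z-\gamma_2(p_a^y)$. Then $\varphi(0^\infty)<0<\varphi(1^\infty)$ by
\eqref{e_z}. The vector $h=p_{w01^\infty}-p_{w10^\infty}$ satisfies
$|h^x|\le|h^y|$, so it lies in $\Cp$ by Lemma~\ref{l_overlap}. Hence
$\varphi(w01^\infty)-\varphi(w10^\infty)\ge h^z-|h^y|\ge0$. By Lemma~\ref{l_IVT},
$\Gamma$ meets some $\Wu(a)$. So $\mathcal D$ is a superposition region.

Finally, apply Proposition~\ref{p_tangency} to $f_0$ and any $b$. The tangency
point $f_0(q)$ has $|z-50|\le\frac12$, and it has $|x|\le\frac{11}4$ because it
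lies in $\Ws(b)$. It therefore belongs to one of the flat disks of $\mathcal D$.
\end{proof}

\section{$C^r$-perturbations of $f$}\label{S_perturb}

In this section and the next, we fix $f\in\mathcal O$ of class $C^2$ and a code
$\underline v$ satisfying the majority condition. A sequence of numbers, vectors or
matrices indexed by $k$ is called \emph{negligible} if it is $O(c^k)$ for every
$c>0$.

\subsection{A pseudo-orbit through the tangencies}\label{ss_pseudo}
We choose a sequence of well separated tangencies and connect each to the next by
an orbit segment that mostly follows $\underline v$.

For $k\ge1$, let $b^k$ be the code with $b^k_j=1$ if and only if $j=k$.
Proposition~\ref{p_tangency} gives a code $a^k$, a point
$q_k\in\Wu(a^k)\cap\HH$ and a unit vector $\xi_k$ tangent to $\Wu(a^k)$ at $q_k$,
such that $\eta_k=Df(q_k)\xi_k$ is tangent to $\Ws(b^k)$ at $P_k=f(q_k)$. The norms
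$|\eta_k|$ are bounded away from $0$ and $\infty$. The backward iterates of $\xi_k$
lie in $\Cu$ by (H2), and the forward iterates of $\eta_k$ lie in $\Cs$ by (H3). So
Lemma~\ref{l_chain} gives
\begin{equation}\label{e_bounded}
|Df^{-m}(q_k)\xi_k|\le1,\qquad |Df^m(P_k)\eta_k|\le|\eta_k|\qquad(m\ge0).
\end{equation}
For $l>k$, the orbits of $P_k$ and $P_l$ lie in $\VV_0$ at times $0,\dots,k-1$ and
in different boxes at time $k$. Hence $5^k|P_k-P_l|\ge2$, and the open cubes
\[
U_k=\{p\,;\,|p-P_k|<5^{-k}\}
\]
are pairwise disjoint. By \eqref{e_y}, the closure of their union is disjoint from
$f(\VV_0\cup\VV_1)$.

Let $n_k=(k+1)^5-k^5-1=5k^4+O(k^3)$. Define the word $w^k=w^k_0\dots w^k_{n_k-1}$
by overwriting the two ends of a block of $\underline v$:
\[
w^k_j=\begin{cases}
b^k_j&\text{if }0\le j<k^3,\\
v_{k^5+j}&\text{if }k^3\le j<n_k-k^3,\\
a^{k+1}_{n_k-j}&\text{if }n_k-k^3\le j<n_k .
\end{cases}
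\]

\begin{lem}\label{l_segment}
There is a point $p_k$ with $f^j(p_k)\in\VV_{w^k_j}$ for $0\le j<n_k$ such that
$p_k^{\rs}=P_k^{\rs}$, and such that $p_k'=f^{n_k}(p_k)$ lies in $\HH$ and has the
same $x$-coordinate as $q_{k+1}$.
\end{lem}
\begin{proof}
Say that an arc in $\BB$ crosses $\BB$ if it joins the faces $x=\pm3$. For each
$i$, such an arc has a subarc in $\VV_i$ whose image crosses $\BB$, by
\eqref{e_model} and \eqref{e_close}. Start from $[-3,3]\times\{P_k^{\rs}\}$ and
apply this $n_k$ times, following $w^k$. The last arc meets the hyperplane
$x=q_{k+1}^x$, and we take $p_k'$ in the intersection.
\end{proof}

Let $L=\R\times\{0\}$ and $E=\{0\}\times\R^{d-1}$, and put
\[
A_k=Df^{n_k}(p_k),\qquad L_k=A_k(L),\qquad E_k=A_k^{-1}(E).
\]
Thus $L_k$ is an expanded line at the end of the $k$-th segment, and $E_k$ is a
contracted hyperplane at its beginning. By Lemma~\ref{l_chain} we have
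$L_k\subset\Cu$ and $E_k\subset\Cs$, so $\R^d=L\oplus E_k=L_k\oplus E$.

The next lemma says that the segments fit the tangencies to first order. Its proof
is the usual argument for the H\"older continuity of invariant bundles; compare
\cite[Chapter 6]{BS02}.

\begin{lem}\label{l_errors}
There are $\widetilde\eta_k\in E_k$ and $\widetilde\xi_{k+1}\in L_k$ such that
\[
p_k-P_k,\qquad p_k'-q_{k+1},\qquad \widetilde\eta_k-\eta_k,\qquad
\widetilde\xi_{k+1}-\xi_{k+1}
\]
are negligible.
\end{lem}
\begin{proof}
The points $p_k$ and $P_k$ have the same forward itinerary for $k^3$ steps, and
$p_k-P_k\in L$. The points $p_k'$ and $q_{k+1}$ have the same backward itinerary
for $k^3$ steps, and $p_k'-q_{k+1}\in E$. By Lemma~\ref{l_chain} and
\eqref{e_shadow},
\[
|f^j(p_k)-f^j(P_k)|,\quad |f^{-j}(p_k')-f^{-j}(q_{k+1})|\ \le\ 102\,\theta^{k^3-j}
\qquad(0\le j\le k^3).
\]
Taking $j=0$ settles the first two sequences.

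Put $m=k^2$. The matrices $Df$ and $(Df)^{-1}$ are bounded and Lipschitz on $\VV_0$
and $\VV_1$. Comparing products of $m$ such matrices factor by factor, we get a
constant $K$ with
\[
\|Df^m(p_k)-Df^m(P_k)\|+\|Df^{-m}(p_k')-Df^{-m}(q_{k+1})\|
\le K^{k^2}\theta^{k^3-k^2}\longrightarrow0 .
\]
By \eqref{e_bounded}, the vectors $Df^m(p_k)\eta_k$ and $Df^{-m}(p_k')\xi_{k+1}$
are therefore bounded in $k$.

Write $\eta_k=\widetilde\eta_k+h$ with $\widetilde\eta_k\in E_k$ and $h\in L$. By
Lemma~\ref{l_chain}, $Df^m(p_k)$ expands $h$ by at least $\theta^{-m}$ and does not
expand $\widetilde\eta_k$. Hence
\[
\theta^{-m}|h|\le|Df^m(p_k)\eta_k|+|\widetilde\eta_k|\le O(1)+|h|,
\]
so $h=O(\theta^{k^2})$. Likewise, write $\xi_{k+1}=\widetilde\xi_{k+1}+h'$ with
$\widetilde\xi_{k+1}\in L_k$ and $h'\in E$. The map $Df^{-m}(p_k')$ expands $h'$ by
at least $\theta^{-m}$ and does not expand $\widetilde\xi_{k+1}$. The same
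inequality gives $h'=O(\theta^{k^2})$.
\end{proof}

\subsection{Closing the pseudo-orbit}
Since the errors are negligible and the cubes $U_k$ shrink only exponentially, all
but finitely many of the errors can be removed at once.

\begin{prop}\label{p_close}
There are $\psi\in\Diff^\infty(M)$, arbitrarily $C^\infty$-close to the identity,
and an integer $k_0$ such that $g=\psi\circ f$ coincides with $f$ near
$\VV_0\cup\VV_1$ and
\begin{equation}\label{e_closed}
g(p_{k-1}')=p_k,\qquad Dg(p_{k-1}')L_{k-1}\subset E_k\qquad(k\ge k_0).
\end{equation}
\end{prop}
\begin{proof}
Put $o_k=f(p_{k-1}')$ and $\zeta_k=Df(p_{k-1}')\widetilde\xi_k$. By
Lemma~\ref{l_errors}, the sequences $o_k-P_k$, $o_k-p_k$ and
$\zeta_k-\widetilde\eta_k$ are negligible, and $|\zeta_k|$ is bounded away from $0$
for large $k$. Using the Euclidean inner product, define the affine map
\[
\alpha_k(p)=p_k-o_k+
\frac{\langle\zeta_k,\,p-o_k\rangle}{\langle\zeta_k,\zeta_k\rangle}\,
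(\widetilde\eta_k-\zeta_k).
\]
Both $\alpha_k(o_k)$ and $D\alpha_k$ are negligible. The map
$\mathrm{id}+\alpha_k$ sends $o_k$ to $p_k$, and its derivative sends $\zeta_k$ to
$\widetilde\eta_k$.

Take a smooth function $\chi$ supported in $\{|p|<1\}$ and equal to $1$ on
$\{|p|\le\frac12\}$, and set
\[
\psi(p)=p+\sum_{k\ge k_0}\chi\bigl(5^k(p-P_k)\bigr)\,\alpha_k(p)
\]
on $\R^d$ and $\psi=\mathrm{id}$ elsewhere. The $k$-th term is supported in $U_k$.
For each $l$, its $C^l$-norm is $O(5^{lk})$ times a negligible sequence, so these
norms are summable. Hence $\psi$ is smooth and tends to the identity in the
$C^\infty$-topology as $k_0\to\infty$. For large $k_0$ it is a diffeomorphism, and
it equals $\mathrm{id}+\alpha_k$ near $o_k$ for all $k\ge k_0$. As
$\widetilde\xi_k$ spans $L_{k-1}$, this gives \eqref{e_closed}. Finally, $\psi$ is
the identity near $f(\VV_0\cup\VV_1)$.
\end{proof}

\section{Construction of contracting wandering domains}\label{S_CWD}

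Fix $g$ as in Proposition~\ref{p_close}. For $k\ge k_0$ we have
$g^{n_k+1}(p_k)=p_{k+1}$, and the forward $g$-orbit of $p_k$ stays in
$\VV_0\cup\VV_1\cup\HH$. Let $N_k=(k+2)^5-k^5$, so that $g^{N_k}(p_k)=p_{k+2}$.

\subsection{Contraction over two returns}
The following lemma is the only place where the majority condition is used.

\begin{lem}\label{l_linear}
For all large $k$, we have $\|Dg^{N_k}(p_k)\|\le e^{-k^4}$.
\end{lem}
\begin{proof}
Starting from its right end, cover the interval $[k^5,(k+1)^5)$ of integers by
consecutive disjoint windows $(n-(3n)^{2/3},n]$ contained in it. Only
$O(k^{10/3})=o(n_k)$ integers are left over. The proportion of zeros of
$\underline v$ in each window is at least $\frac12-o(1)$, and only $2k^3=o(n_k)$
letters were overwritten. Hence $w^k$ has at least $(\frac12-o(1))n_k$ zeros. Since
$\lambda_0+\ve<1/25$ and $\lambda_1+\ve<1$, Lemma~\ref{l_chain} gives, for large
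$k$,
\[
\|A_k|_{E_k}\|\le5^{-n_k},\qquad \|A_k\|\le(4+\ve)^{n_k}.
\]

The matrices $T_k=Dg(p_k')$ are bounded, and
$Dg^{N_k}(p_k)=T_{k+1}A_{k+1}T_kA_k$. Split a unit vector as $h'+h''$ with
$h'\in L$ and $h''\in E_k$. Since $E_k\subset\Cs$, we have $|h''|\le1$ and
$|h'|\le2$. The vector $h''$ is contracted by $A_k$. The vector $T_kA_kh'$ lies in
$E_{k+1}$ by \eqref{e_closed}, so it is contracted by $A_{k+1}$. Therefore, for a
constant $C$,
\[
\|Dg^{N_k}(p_k)\|\le
C\bigl((4+\ve)^{n_{k+1}}5^{-n_k}+5^{-n_{k+1}}(4+\ve)^{n_k}\bigr)
\le\Bigl(\frac{4+\ve}5\Bigr)^{5k^4}e^{O(k^3)} .
\]
The lemma follows because $\bigl(\frac{4+\ve}{5}\bigr)^5<0.33<e^{-1}$.
\end{proof}

\subsection{A ball attracted to the orbit}
It remains to pass from the derivative to the map. A crude bound on the nonlinear
terms is enough.

\begin{thm}\label{t_ball}
There are $k_1\ge k_0$ and an open ball $D'$ centered at $p_{k_1}$ such that
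$\diam g^n(D')\to0$ as $n\to\infty$.
\end{thm}
\begin{proof}
Choose $\delta>0$ such that $g$ maps the closed $\delta$-neighborhood of
$\VV_0\cup\VV_1\cup\HH$ into the chart. Let $K\ge2$ bound $\|Dg\|$ and $\|D^2g\|$
there. If $K^N|p-p_k|\le\delta$, then induction on $j$ gives
\begin{equation}\label{e_crude}
|g^j(p)-g^j(p_k)|\le K^j|p-p_k|\qquad(0\le j\le N),
\end{equation}
and comparing the derivatives factor by factor gives
\begin{equation}\label{e_crude2}
\|Dg^N(p)-Dg^N(p_k)\|\le\sum_{j=0}^{N-1}K^{N+j}|p-p_k|\le K^{2N}|p-p_k| .
\end{equation}
Since $N_k=O(k^4)$, there is $c>1$ with $K^{2N_k}\le e^{(c-1)k^4}$ for all $k$. Let
$D_k$ be the open ball of radius $\rho_k=e^{-ck^4}$ centered at $p_k$, so that
$K^{2N_k}\rho_k\le e^{-k^4}$.

For large $k$, Lemma~\ref{l_linear} and \eqref{e_crude2} show that
$\|Dg^{N_k}\|\le2e^{-k^4}$ on $D_k$. On the other hand,
$\rho_{k+2}/\rho_k=e^{-O(k^3)}$. Hence there is $k_1\ge k_0$ such that, for all
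$k\ge k_1$,
\[
g^{N_k}(D_k)\subset D_{k+2},\qquad
\diam g^j(D_k)\le2e^{-k^4}\quad(0\le j\le N_k),
\]
where the second inequality comes from \eqref{e_crude}. So $D'=D_{k_1}$ has the
required property.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{S_proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $f_0$ and $\mathcal O$ from Subsection~\ref{ss_model}. By
Proposition~\ref{p_blender}, $f_0$ has a wild blender-horseshoe. Let
$f\in\mathcal O\cap\Diff^r(M)$, and let $\bx\in\Lambda_f^{(\mathrm{mj})}$ have code
$\underline v$. We may assume that $f$ is $C^2$. Indeed, if $r=1$, we first replace
$f$ by an arbitrarily $C^1$-close smooth element of $\mathcal O$
\cite[Chapter 2]{H76}, and $\bx$ by its continuation, which has the same code.

Proposition~\ref{p_close} gives $g\in\mathcal O\cap\Diff^r(M)$ arbitrarily
$C^r$-close to $f$. Since $g=f$ on $\VV_0\cup\VV_1$, we have $\Lambda_g=\Lambda_f$
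and $\bx_g=\bx$. With $k_1$ and $D'$ as in Theorem~\ref{t_ball}, set
\[
D=g^{-k_1^5}(D'),\qquad p=g^{-k_1^5}(p_{k_1})\in D .
\]
Then $D$ is connected and open, $\diam g^n(D)\to0$, and $g^{k^5}(p)=p_k$ for all
$k\ge k_1$.

Let $k\ge k_1$. By the definition of $w^k$, both $g^n(p)$ and $g^n(\bx)$ lie in
$\VV_{v_n}$ whenever $k^5+k^3\le n<k^5+n_k-k^3$. If moreover
\[
k^5+k^3+k\le n<k^5+n_k-k^3-k,
\]
then \eqref{e_shadow}, applied to the times from $n-k$ to $n+k$, gives
$|g^n(p)-g^n(\bx)|\le102\,\theta^k$. Only $O(k^3)$ integers of $[k^5,(k+1)^5)$ are
excluded, so these times $n$ form a set of density one. Hence the bounded sequence
\[
\sup_{\by\in D}\dist\bigl(g^n(\by),g^n(\bx)\bigr)
\le\diam g^n(D)+\dist\bigl(g^n(p),g^n(\bx)\bigr)
\]
tends to $0$ along a set of density one. This proves \eqref{e_pluri}.

Finally, we check that $D$ is a non-trivial wandering domain. If
$g^i(D)\cap g^{i+m}(D)\ne\emptyset$ for some $m\ge1$, then
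$\dist(g^n(p),g^{n+m}(p))\to0$. This is impossible: for $n=k^5-1$ with $k$ large,
the first point lies in $\HH$ and the second in $\VV_0\cup\VV_1$. Moreover, the
$\omega$-limit set of $p$ meets both $\HH$ and the invariant set $\Lambda_g$, which
is disjoint from $\HH$. So it is not contained in a single periodic orbit.
\end{proof}

\begin{thebibliography}{KLNSV25}

\bibitem[BB23]{BB23}
P.~Berger and S.~Biebler, \emph{Emergence of wandering stable components},
J. Amer. Math. Soc. \textbf{36} (2023), 397--482.

\bibitem[BD96]{BD96}
C.~Bonatti and L.~J.~D\'iaz, \emph{Persistent nonhyperbolic transitive
diffeomorphisms}, Ann. of Math. (2) \textbf{143} (1996), 357--396.

\bibitem[BD12]{BD12}
C.~Bonatti and L.~J.~D\'iaz, \emph{Abundance of $C^1$-robust homoclinic
tangencies}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5111--5148.

\bibitem[BS02]{BS02}
M.~Brin and G.~Stuck, \emph{Introduction to Dynamical Systems}, Cambridge
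University Press, 2002.

\bibitem[CV01]{CV01}
E.~Colli and E.~Vargas, \emph{Non-trivial wandering domains and homoclinic
bifurcations}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 1657--1681.

\bibitem[H76]{H76}
M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33,
Springer, 1976.

\bibitem[KH95]{KH95}
A.~Katok and B.~Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical
Systems}, Cambridge University Press, 1995.

\bibitem[KLNS]{KLNS}
S.~Kiriki, X.~Li, Y.~Nakano and T.~Soma, \emph{A robust obstruction to full strong
pluripotency for wild blender-horseshoes}, arXiv:2604.24063.

\bibitem[KLNSV25]{KLNSV25}
S.~Kiriki, X.~Li, Y.~Nakano, T.~Soma and E.~Vargas, \emph{Takens' Last Problem and
strong pluripotency}, Nonlinearity \textbf{38} (2025), 085007.

\bibitem[KNS23]{KNS23}
S.~Kiriki, Y.~Nakano and T.~Soma, \emph{Historic and physical wandering domains for
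wild blender-horseshoes}, Nonlinearity \textbf{36} (2023), 4007--4033.

\bibitem[KNS]{KNS}
S.~Kiriki, Y.~Nakano and T.~Soma, \emph{Pluripotency of wandering dynamics},
arXiv:2404.00337.

\bibitem[KS17]{KS17}
S.~Kiriki and T.~Soma, \emph{Takens' last problem and existence of non-trivial
wandering domains}, Adv. Math. \textbf{306} (2017), 524--588.

\bibitem[Pa60]{Pa60}
R.~S.~Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11}
(1960), 274--277.

\bibitem[Pe76]{Pe76}
Ya.~B.~Pesin, \emph{Families of invariant manifolds corresponding to nonzero
characteristic exponents}, Math. USSR-Izv. \textbf{10} (1976), 1261--1305.

\bibitem[ST]{ST}
T.~Soma and S.~Tomizawa, \emph{$C^1$-robust strong pluripotency for
blender-horseshoes}, arXiv:2608.22784.

\bibitem[T08]{T08}
F.~Takens, \emph{Orbits with historic behaviour, or non-existence of averages},
Nonlinearity \textbf{21} (2008), T33--T36.

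\end{thebibliography}

\end{document}
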